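\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bussproofs}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\LJ}{\textbf{LJ}}
\newcommand{\LK}{\textbf{LK}}
\newcommand{\CLJ}{\textbf{CLJ}}
\newcommand{\GT}{\Gamma_T}
\newcommand{\GA}{\Gamma_A}
\newcommand{\GC}{\Gamma_C}
\newcommand{\sq}[4]{#1+#2+#3\vdash #4}
\newcommand{\std}[1]{\sq{\GT}{\GA}{\GC}{#1}}
\newcommand{\fix}{\mathrm{fix}\,}
\newcommand{\Ax}{\ensuremath{\mathrm{Axiom}}}
\newcommand{\Cut}{\ensuremath{\mathrm{Cut}}}
\newcommand{\Cofix}{\ensuremath{\mathrm{Cofix}}}
\newcommand{\AndR}{\ensuremath{{\wedge}\mathrm{R}}}
\newcommand{\AndT}{\ensuremath{{\wedge}\mathrm{L}_T}}
\newcommand{\AndA}{\ensuremath{{\wedge}\mathrm{L}_A}}
\newcommand{\AllR}{\ensuremath{\forall\mathrm{R}}}
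\newcommand{\ExR}{\ensuremath{\exists\mathrm{R}}}
\newcommand{\AllT}{\ensuremath{\forall\mathrm{L}_T}}
\newcommand{\AllA}{\ensuremath{\forall\mathrm{L}_A}}
\newcommand{\ImpR}{\ensuremath{{\to}\mathrm{R}}}
\newcommand{\ImpT}{\ensuremath{{\to}\mathrm{L}_T}}
\newcommand{\ImpA}{\ensuremath{{\to}\mathrm{L}_A}}

\title{Look Low, Climb Left:\\ A Short Proof That Cut Is Not Eliminable in Coinductive \LJ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gentzen's calculus \LJ{} does not need the cut rule, but its coinductive extension \CLJ{} does.
Komendantskaya, Rozplokhas and Basold proved this by constructing a class of sequents from which
cut-free proof search cannot escape. We give a shorter proof that needs neither such a class nor a
case distinction. It takes the lowest occurrence of a goal and follows the leftmost premises from
there to an axiom. The proof applies unchanged in the presence of fixpoint terms. As a by-product,
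we determine which atoms have cut-free proofs from an arbitrary logic program.
\end{abstract}

\section{Introduction}\label{sec:intro}

A sequent calculus has \emph{cut elimination} if its theorems can all be reached without inventing
lemmas. The rule that introduces a lemma is \Cut, on the left below, and Gentzen~\cite{Gentzen}
showed that \LJ{} can do without it. Coinductive calculi add a rule like the one on the right. It
lets a proof assume its own goal, subject to a guardedness condition on the use of that assumption.
\[
\boxed{\;\frac{\Gamma\vdash\psi\qquad\Gamma,\psi\vdash\varphi}{\Gamma\vdash\varphi}\;\Cut\;}
\qquad\qquad
\boxed{\;\frac{\Gamma,\varphi\vdash\varphi}{\Gamma\vdash\varphi}\;\Cofix\;}
\]

Circular reasoning of this kind often makes cut indispensable. This is known for cyclic proofs in
separation logic~\cite{KNTU} and in first-order logic with inductive definitions~\cite{OBT,OK}.
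Komendantskaya, Rozplokhas and Basold~\cite{KRB} established it for \CLJ, their extension of \LJ{}
by \Cofix. Theirs is the only earlier proof for \CLJ{} that we know of. We keep their calculus and
their counterexample, and give a simpler argument.

\paragraph{The Counterexample.}
Take the program with the single clause
\[
\kappa:\quad \forall x.\,\bigl(p(f(x))\to p(x)\bigr)
\]
and the goal $p(a)$, where $a$ is a constant. This clause is a familiar test case for coinductive
resolution~\cite{FKSP,BKL}. With the lemma $\forall x.\,p(x)$, the goal has the proof in
Figure~\ref{fig:cut}. The task is to show that no proof avoids \Cut.

\paragraph{The Argument.}
One expects a cut-free proof of $p(a)$ to need the goal $p(f(a))$, then $p(f(f(a)))$, and so on
forever. The obstacle is that a goal might instead be closed by a coinduction hypothesis. The proof
in~\cite{KRB} deals with this by an invariant that constrains all three contexts of a sequent.
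We observe that each coinduction hypothesis was a goal lower down in the proof. At the
\emph{lowest} occurrence of a goal, that goal is therefore not yet a hypothesis, and it cannot
become a usable one while we follow leftmost premises. The axiom we reach must get it from the
program. Section~\ref{sec:cut} gives the complete proof. Section~\ref{sec:regular}, on which that
proof does not depend, applies the observation to all logic programs.

\begin{figure}[t]
\footnotesize
\begin{prooftree}
\AxiomC{}\RightLabel{\Ax}
\UnaryInfC{$\sq{p(x)}{\emptyset}{\alpha}{p(x)}$}
\AxiomC{}\RightLabel{\Ax}
\UnaryInfC{$\sq{\emptyset}{p(f(x))}{\emptyset}{p(f(x))}$}
\RightLabel{\AllA}
\UnaryInfC{$\sq{\emptyset}{\alpha}{\emptyset}{p(f(x))}$}
\RightLabel{\ImpT}
\BinaryInfC{$\sq{(p(f(x))\to p(x))}{\emptyset}{\alpha}{p(x)}$}
\RightLabel{\AllT}
\UnaryInfC{$\sq{\kappa}{\emptyset}{\alpha}{p(x)}$}
\RightLabel{\AllR}
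\UnaryInfC{$\sq{\kappa}{\emptyset}{\alpha}{\alpha}$}
\RightLabel{\Cofix}
\UnaryInfC{$\sq{\kappa}{\emptyset}{\emptyset}{\alpha}$}
\end{prooftree}
\begin{prooftree}
\AxiomC{(as above)}\noLine
\UnaryInfC{$\sq{\kappa}{\emptyset}{\emptyset}{\alpha}$}
\AxiomC{}\RightLabel{\Ax}
\UnaryInfC{$\sq{\kappa}{p(a)}{\emptyset}{p(a)}$}
\RightLabel{\AllA}
\UnaryInfC{$\sq{\kappa}{\alpha}{\emptyset}{p(a)}$}
\RightLabel{\Cut}
\BinaryInfC{$\sq{\kappa}{\emptyset}{\emptyset}{p(a)}$}
\end{prooftree}
\caption{\emph{The proof of $p(a)$ from~\cite{KRB}, with cut formula $\alpha=\forall x.\,p(x)$.}}
\label{fig:cut}
\end{figure}

\section{Background: Terms and Logic Programs}\label{sec:bg}

\emph{Terms} are simply typed $\lambda$-terms over a signature of constants, with a fixpoint binder
$\fix x.\,M$. \emph{Atoms} have the form $p(M_1,\dots,M_n)$, and \emph{formulae} are built from atoms
with $\wedge,\vee,\to,\forall,\exists$. A \emph{logic program} is a set of Horn clauses
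$\forall\vec x.\,(B_1\wedge\dots\wedge B_n\to B)$ over first-order atoms. We call $B$ the
\emph{head} and $B_1\wedge\dots\wedge B_n$ the \emph{body}. For $n=0$ the clause is
$\forall\vec x.\,B$. An \emph{instance} of a clause drops the quantifiers and substitutes terms for
$\vec x$.

Convertibility $\equiv$ is the congruence generated by the reductions
$(\lambda x.\,M)\,N\longrightarrow M[N/x]$ and $\fix x.\,M\longrightarrow M[\fix x.\,M/x]$.
Throughout, we identify convertible terms, and likewise convertible formulae. We use the standard
fact that reduction is confluent, that is, convertible terms have a common reduct
(see~\cite[Section~2]{BKL}). The terms $a,f(a),f(f(a)),\dots$ contain no redex, so they remain
pairwise distinct.

The proof in~\cite{KRB} is carried out for ordinary first-order terms, without $\lambda$ or
$\mathrm{fix}$. For those terms $\equiv$ is equality, and the preceding paragraph is not needed.

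\section{The Calculus \CLJ; A Short Proof of Cut Non-Elimination}\label{sec:cut}

A sequent $\std{\varphi}$ of \CLJ{} has a theory $\GT$, ordinary assumptions $\GA$, coinduction
hypotheses $\GC$ and a \emph{goal} $\varphi$. Figure~\ref{fig:rules} lists the rules of~\cite{KRB}.
The calculus also has weakening, exchange and contraction for $\GT$ and $\GA$. Read upwards, these
structural rules only delete, reorder or duplicate assumptions. A \emph{proof} is a finite tree of
rule applications, with the root at the bottom and axioms at all leaves. Note that \Ax{} has no
access to $\GC$. A coinduction hypothesis becomes usable only in the right premise of \ImpT.

In~\cite{KRB} there are also syntactic restrictions on the formulae allowed in the three contexts.
We do not impose them. This can only add proofs, so it strengthens the negative part of the theorem.
The proof in Figure~\ref{fig:cut} is theirs, and needs no such relaxation.

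\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.96\textwidth}\footnotesize
\begin{gather*}
\frac{\varphi'\in\GT\cup\GA\qquad\varphi\equiv\varphi'}{\std{\varphi}}\,\Ax
\qquad
\frac{\std{\varphi_1}\qquad\std{\varphi_2}}{\std{\varphi_1\wedge\varphi_2}}\,\AndR
\\[6pt]
\frac{\sq{\GT,\psi_i}{\GA}{\GC}{\varphi}\qquad i\in\{1,2\}}
     {\sq{\GT,\psi_1\wedge\psi_2}{\GA}{\GC}{\varphi}}\,\AndT
\qquad
\frac{\sq{\GT}{\GA,\psi_i}{\GC}{\varphi}\qquad i\in\{1,2\}}
     {\sq{\GT}{\GA,\psi_1\wedge\psi_2}{\GC}{\varphi}}\,\AndA
\\[6pt]
\frac{\std{\varphi}\qquad x\notin FV(\GT\cup\GA\cup\GC)}{\std{\forall x.\,\varphi}}\,\AllR
\qquad
\frac{\std{\varphi[N/x]}}{\std{\exists x.\,\varphi}}\,\ExR
\\[6pt]
\frac{\sq{\GT,\psi[N/x]}{\GA}{\GC}{\varphi}}{\sq{\GT,\forall x.\,\psi}{\GA}{\GC}{\varphi}}\,\AllT
\qquad
\frac{\sq{\GT}{\GA,\psi[N/x]}{\GC}{\varphi}}{\sq{\GT}{\GA,\forall x.\,\psi}{\GC}{\varphi}}\,\AllA
\\[6pt]
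\frac{\sq{\GT}{\GA,\psi}{\GC}{\varphi}}{\std{\psi\to\varphi}}\,\ImpR
\qquad
\frac{\sq{\GT,\psi}{\GA}{\GC}{\varphi}\qquad\sq{\GT}{\GA,\GC}{\emptyset}{\xi}}
     {\sq{\GT,\xi\to\psi}{\GA}{\GC}{\varphi}}\,\ImpT
\\[6pt]
\frac{\sq{\GT}{\GA,\psi}{\GC}{\varphi}\qquad\std{\xi}}
     {\sq{\GT}{\GA,\xi\to\psi}{\GC}{\varphi}}\,\ImpA
\\[6pt]
\frac{\sq{\GT}{\GA}{\GC,\varphi}{\varphi}}{\std{\varphi}}\,\Cofix
\qquad
\frac{\std{\psi}\qquad\sq{\GT}{\GA,\psi}{\GC}{\varphi}}{\std{\varphi}}\,\Cut
\end{gather*}
\end{minipage}}
\caption{\emph{The non-structural rules of \CLJ.}}
\label{fig:rules}
\end{figure}

\begin{theorem}[Cut non-elimination in \CLJ{} {\cite[Theorem~3.1]{KRB}}]\label{thm:main}
The sequent
\[
\sq{\{\forall x.\,(p(f(x))\to p(x))\}}{\emptyset}{\emptyset}{p(a)}
\]
is provable in \CLJ, and every proof of it uses \Cut.
\end{theorem}

\begin{proof}
Figure~\ref{fig:cut} gives a proof. Suppose that $\pi$ is a proof without \Cut. Read upwards from
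the root, the rules put only $\kappa$, its instances and atoms into $\GT$, and only atoms everywhere
else. So $\pi$ uses only \Ax, the structural rules, \AllT, \Cofix, and \ImpT{} in the form
\begin{equation}\tag{$*$}
\frac{\sq{\GT,p(t)}{\GA}{\GC}{\varphi}\qquad\sq{\GT}{\GA,\GC}{\emptyset}{p(f(t))}}
     {\sq{\GT,\,p(f(t))\to p(t)}{\GA}{\GC}{\varphi}}\,.
\end{equation}

Let $p(t)$ be any goal in $\pi$, and let $S$ be a lowest sequent with this goal. Each formula in the
context $\GA$ of $S$ came there from $\GC$, so it is the goal of a \Cofix{} step below $S$. Hence
$p(t)$ is not among these formulae. Now climb from $S$ to an axiom, always taking the leftmost
premise. No step on the way changes the goal or adds a new formula to $\GA$, so this axiom finds
$p(t)$ in $\GT$. But $p(t)$ can have entered $\GT$ only by a step $(*)$ of $\pi$, and the right
premise of that step has the goal $p(f(t))$.

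Thus, whenever $p(t)$ is a goal in $\pi$, so is $p(f(t))$. The finite tree $\pi$ then has infinitely
many distinct goals $p(a),p(f(a)),p(f(f(a))),\dots$, a contradiction.
\end{proof}

The proof in~\cite{KRB} shares with ours the observation that few rules can occur. It rests on a
class of sequents with goal $p(N)$, defined by three conditions, one for each context, that exclude
atoms $p(f^i(N))$ for suitable ranges of $i$. One verifies that every cut-free rule with conclusion
in the class has a premise in the class. For \ImpT, this takes a case distinction on whether the
instantiating term is some $f^k(N)$, followed by a shift of exponents. The choice of $S$ replaces the
class, the cases and the exponents. In particular, we never examine the structure of a term until
the last sentence of the proof.

\begin{example}[A goal that needs no cut]
That last sentence is where the constant $a$ matters. For $s=\fix x.\,f(x)$ we have $f(s)\equiv s$,
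so the single goal $p(s)$ is already closed under the step from $p(t)$ to $p(f(t))$. Indeed, $p(s)$
has a cut-free proof from $\kappa$: apply \Cofix, then \AllT{} with $s$, then \ImpT, whose two
premises are axioms.
\end{example}

\section{Cut-free Proofs as Regular Derivations}\label{sec:regular}

In~\cite{KRB}, derivations of coinductive logic programming are translated into cut-free proofs, and
a correspondence with the regular derivations of~\cite{DAZ} is described informally. Our argument
gives an exact statement for atomic goals.

\begin{definition}[Consistent set]
A set $X$ of atoms is \emph{consistent} for a logic program $P$ if each member of $X$ is the head of
an instance of a clause of $P$ whose body atoms all lie in $X$.
\end{definition}

Dagnino~\cite{Dagnino} shows that the members of finite consistent sets are exactly the judgements
with a regular derivation, meaning one with finitely many distinct subtrees. The second half of the
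next proof adapts his method of circular hypotheses.

\begin{theorem}[Atoms provable without cut]
Let $P$ be a logic program and $A$ an atom. Then $\sq{P}{\emptyset}{\emptyset}{A}$ has a cut-free
proof if and only if $A$ lies in a finite set that is consistent for $P$.
\end{theorem}

\begin{proof}
In a cut-free proof of this sequent, the goals and the members of $\GA$ and $\GC$ are conjunctions of
one or more atoms. The members of $\GT$ are clauses of $P$, possibly partly or fully instantiated, or
heads of instances. So the only rules beyond those in the previous proof are \AndR{} and \AndA.
Let $X$ be the finite set of atoms that occur in goals; it contains $A$.

Given $B\in X$, take a lowest sequent whose goal contains $B$. Every atom occurring in its $\GA$
occurs in a lower goal, so $B$ does not occur there. Climb to an axiom through leftmost premises,
except that at \AndR{} we take a premise whose goal contains $B$. No new atom appears in $\GA$ on the
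way. The goal of the axiom therefore lies in $\GT$, so it is an atom, namely $B$. Either $B$ is an
instance of a clause with empty body, or it entered $\GT$ by \ImpT, whose right premise has the
corresponding body as its goal. Hence $X$ is consistent.

Conversely, let $X$ be finite and consistent. We derive $\sq{P}{H}{\emptyset}{B}$ without \Cut, for
all $H\subseteq X$ and $B\in X$, by induction on $|X\setminus H|$. If $B\in H$, use \Ax. Otherwise,
choose a clause instance with head $B$ and body atoms $B_1,\dots,B_n\in X$. Apply \Cofix, copy the
clause by contraction, and instantiate the copy by \AllT. If $n=0$, we have reached an axiom. If
$n>0$, apply \ImpT. Its left premise is an axiom. Its right premise is
$\sq{P}{H,B}{\emptyset}{B_1\wedge\dots\wedge B_n}$, which follows by \AndR{} from the induction
hypothesis. Finally, take $H=\emptyset$ and $B=A$.
\end{proof}

\section{Conclusions, Related and Future Work}

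Cut is needed in \CLJ{} because the goals of a cut-free proof of an atom form a finite consistent
set, and no finite set consistent for $\kappa$ contains $p(a)$. The calculus, the counterexample and
Theorem~\ref{thm:main} are due to Komendantskaya, Rozplokhas and Basold~\cite{KRB}. Our contribution
is the argument by a lowest occurrence, together with its extension in Section~\ref{sec:regular}.

Related ideas appear in earlier work. Finite consistent sets describe regular coinduction
in~\cite{Dagnino,DAZ}. For cyclic proofs, Kimura et al.~\cite{KNTU} follow the rightmost path of a
supposed cut-free proof, and Oda, Brotherston and Tatsuta~\cite{OBT} reach a contradiction by
finding an infinite sequence of sequents in a finite proof. Those two arguments concern different
calculi, whose soundness rests on a global trace condition.

Our climb uses the fact that a sequent has a single goal. It is remarked in~\cite{KRB} that
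non-elimination should carry over to the classical calculus \LK. We have not treated such a system,
and it would be interesting to see an equally short proof for it.

\begin{thebibliography}{9}

\bibitem{BKL}
H.~Basold, E.~Komendantskaya and Y.~Li.
Coinduction in uniform: Foundations for corecursive proof search with Horn clauses.
In \emph{ESOP 2019}, 783--813. arXiv:1811.07644.

\bibitem{Dagnino}
F.~Dagnino.
Foundations of regular coinduction.
\emph{Logical Methods in Computer Science} 17(4), 2:1--2:29, 2021.

\bibitem{DAZ}
F.~Dagnino, D.~Ancona and E.~Zucca.
Flexible coinductive logic programming.
\emph{Theory and Practice of Logic Programming} 20(6), 2020.

\bibitem{FKSP}
P.~Fu, E.~Komendantskaya, T.~Schrijvers and A.~Pond.
Proof relevant corecursive resolution.
In \emph{FLOPS 2016}, 126--143.

\bibitem{Gentzen}
G.~Gentzen.
Investigations into logical deduction.
In M.~Szabo (ed.), \emph{The Collected Papers of Gerhard Gentzen}, 68--131, 1969.

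\bibitem{KNTU}
D.~Kimura, K.~Nakazawa, T.~Terauchi and H.~Unno.
Failure of cut-elimination in cyclic proofs of separation logic.
\emph{Computer Software} 37, 39--52, 2020.

\bibitem{KRB}
E.~Komendantskaya, D.~Rozplokhas and H.~Basold.
The new normal: We cannot eliminate cuts in coinductive calculi, but we can explore them.
\emph{Theory and Practice of Logic Programming} 20(6), 990--1005, 2020. arXiv:2008.03714.

\bibitem{OBT}
Y.~Oda, J.~Brotherston and M.~Tatsuta.
The failure of cut-elimination in cyclic proof for first-order logic with inductive definitions.
arXiv:2106.11798.

\bibitem{OK}
Y.~Oda and D.~Kimura.
A study for recovering the cut-elimination property in cyclic proof systems by restricting the arity
of inductive predicates.
arXiv:2203.05791.

\end{thebibliography}

\end{document}
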